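\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Linked systems of symmetric designs beyond Menon parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linked system of symmetric designs (LSSD) consists of $w$ sets of $v$ vertices, joined in pairs by compatible symmetric designs. Kodalen showed that $w$ is unbounded when the even part of $v$ is a fixed number $16^n$, $n\geq1$. His examples, like the earlier ones, are optimistic and have Menon parameters. We prove that $w$ is unbounded for every fixed even part, and in particular for odd $v$. More precisely, fix $w$ and one of the McFarland, Spence, Davis--Jedwab or Chen families, with its prime power $q$ fixed. Then all but finitely many parameter sets of the family admit an LSSD on $w$ fibers. Up to complements, these are all the non-Menon families left open by Kodalen's survey, and the last three give pessimistic systems. We also construct an explicit family on three fibers, beginning with an $LSSD(320,88,24;3)$.
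\end{abstract}

\section{Introduction}
Linked systems of symmetric designs go back to Cameron's work on doubly transitive groups \cite{Cameron}. The classical examples come from Kerdock sets \cite{CS}. Noda \cite{Noda} gave a bound on the number $w$ of fibers, and Van Dam \cite{VanDam} identified these systems with the 3-class $Q$-antipodal association schemes. Further examples were found in 2-groups by Davis, Martin and Polhill \cite{DMP} and by Jedwab, Li and Simon \cite{JLS}. The latter authors also showed that the McFarland/Dillon and Spence constructions do not give linking systems of difference sets in other groups.

Kodalen \cite{Kodalen} combined regular Hadamard matrices with orthogonal arrays to obtain, for all $n\geq1$ and $w$, a system on $w$ fibers in which $v$ is an odd multiple of $16^n$. Closely related constructions from Latin squares appear in \cite{KSS,KS}. To our knowledge, every non-degenerate system with $w\geq3$ found so far is optimistic and has Menon parameters, which forces $16\mid v$. Kodalen also tested 21 families of symmetric designs against the integrality conditions for $w\geq3$. Up to complements and repetitions five survive: those of Menon, McFarland, Spence, Davis--Jedwab and Chen.

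We show that in each of the last four families, for fixed $q$, the largest possible number of fibers tends to infinity with $v$ (Theorem \ref{families}). It follows that $16^n$ can be replaced by any $2^a$ with $a\geq0$ (Corollary \ref{evenpart}). Both statements come from one general existence result, Theorem \ref{main}.

Between two fibers our designs follow the pattern of Wallis \cite{Wallis} and McFarland \cite{McFarland}, with the building blocks of Davis and Jedwab \cite{DJ}. The problem is to make the designs compatible, and to do so we give up the group action. Sections \ref{sec:lssd}--\ref{sec:assemblies} restate the problem in terms of small orthonormal bases. Sections \ref{sec:clusters} and \ref{sec:complete} construct partial solutions of bounded size, and Section \ref{sec:main} fits copies of them together by a decomposition theorem of Keevash. We treat the individual families in Section \ref{sec:examples}.

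\section{Linked systems and orthogonal bases}\label{sec:lssd}
An $LSSD(v,k,\lambda;w)$ is a $w$-partite graph, whose parts are called \emph{fibers}, with two properties. Any two fibers induce the incidence graph of a symmetric $(v,k,\lambda)$ design. Two vertices in different fibers have $\mu$ common neighbors in each third fiber if they are adjacent, and $\nu$ otherwise. The system is \emph{non-degenerate} if $1<k<v-1$. Complementing all the designs gives another LSSD \cite{Noda}. Following \cite{Kodalen}, the system is \emph{optimistic} if $(2k-v)(\mu-\nu)>0$ and \emph{pessimistic} if this number is negative. \emph{Menon parameters} are those with $v=4(k-\lambda)$.

We use the following variant of Kodalen's linked simplices.

\begin{lemma}\label{bases}
Let $\alpha,\beta,g>0$, and let $X_1,\dots,X_w$ be orthogonal bases of $\R^v$ whose vectors have squared length $g$. Suppose that all the bases have the same sum, and that inner products between different bases lie in $\{\alpha,-\beta\}$. Joining vectors of different bases with inner product $\alpha$ gives an LSSD with
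\[k=\frac{g+\beta v}{\alpha+\beta},\qquad k-\lambda=s^2,\qquad \mu-\nu=s,\qquad\text{where } s=\frac{g}{\alpha+\beta}.\]
\end{lemma}
\begin{proof}
Let $G_{ab}$ be the matrix of inner products between $X_a$ and $X_b$. Then $G_{ab}G_{bc}=gG_{ac}$, and equality of the sums gives $G_{ab}J=JG_{ab}=gJ$. The incidence matrices $B_{ab}=(G_{ab}+\beta J)/(\alpha+\beta)$ therefore have row and column sums $k$. Moreover $B_{ab}B_{ba}-s^2I$ and $B_{ab}B_{bc}-sB_{ac}$, for distinct $a,b,c$, are multiples of $J$ that do not depend on $a,b,c$.
\end{proof}

\section{Labelled configurations}\label{sec:config}
Fix $w\geq3$ and a prime $p$. Put $\zeta=e^{2\pi i/p}$ and $U=\{\pm\zeta^j:j\in\Z\}$, and let $\Tr$ be the trace from $\Q(\zeta)$ to $\Q$.

A \emph{configuration} is a finite set $T$ of nonzero, pairwise non-proportional vectors over $\F_p$, called its points. A map on $T$ is \emph{linear} if it extends linearly to the span of $T$. A \emph{copy} of $T$ is its image under an injective linear map of the span. A \emph{$t$-space} is a configuration containing one vector from each 1-dimensional subspace of a $t$-dimensional space. It has $\theta_t=(p^t-1)/(p-1)$ points.

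A labelling $\varepsilon:T\to\Q(\zeta)^\times$ has \emph{type} $(\alpha,\beta)$ if
\begin{equation}\label{type}
\sum_{x\in T}\Tr\big(\varepsilon(x)\zeta^{\varphi(x)}\big)\in\{\alpha,-\beta\}\qquad\text{for every linear }\varphi:T\to\F_p.
\end{equation}
The type is preserved by complex conjugation and by \emph{twisting}, that is, by multiplying $\varepsilon$ by some $\zeta^\varphi$. It is also preserved if we replace one point $x$ by $cx$ and apply $\zeta\mapsto\zeta^c$ to its label. We may therefore disregard scalar factors when covering one configuration by others.

Now fix positive integers $\alpha,\beta$ prime to $p$. Let $C$ and $Z$ be configurations with $U$-valued labellings of types $(\alpha,\beta)$ and $(\alpha-1,\beta+1)$; here $Z$ may be empty. These are the Fourier transforms of building blocks in the sense of \cite{DJ}. The sum in \eqref{type} has mean zero over $\varphi$, so computing its mean square gives
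\[(p-1)|C|=\alpha\beta,\qquad (p-1)|Z|=(\alpha-1)(\beta+1).\]
Call $t$ \emph{admissible} if
\[n=n(t)=\frac{p^t-\alpha+\beta}{\alpha\beta}\]
is an integer. In that case $\theta_t=|Z|+(n-1)|C|$. We call $(C,Z)$ a \emph{covering pair} if, for every large admissible $t$, a $t$-space is a disjoint union of one copy of $Z$ and copies of $C$. \emph{Until Section \ref{sec:examples} we fix a covering pair.} A \emph{period} is a positive integer $\tau$ for which $|C|$ divides $\theta_\tau$.

Our first two lemmas are forms of Wilson's cyclotomic method \cite{Wilson}.

\begin{lemma}\label{weil}
Fix a nonempty configuration $T$ and an integer $m\geq1$. Let $K$ be a sufficiently large finite field of characteristic $p$, let $H\leq K^\times$ have index $m$, and let $\gamma:T\to K^\times$ be any map. The $\eta\in H^T$ for which $\gamma\eta$ extends to an injective linear map form a nonempty set, on which no nontrivial character of $H^T$ is constant.
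\end{lemma}
\begin{proof}
Let $T$ span a space of dimension $D$. Let $\chi_x$, $x\in T$, be multiplicative characters, not all trivial, with $\chi_x(0)=0$. Weil's bound \cite[Theorem 5.41]{LN} gives $\sum_{z\in K}\prod_x\chi_x(z+c_x)=O(|K|^{1/2})$ when the $c_x$ are distinct. Fix an injective linear map $f_0$ into $K$, and divide the linear maps $f:T\to K$ into lines $f+Kf_0$. The ratios $f(x)/f_0(x)$ are distinct on all but a proportion $O(1/|K|)$ of these lines. Hence
\[\sum_f\prod_x\chi_x(f(x))=O(|K|^{D-1/2}).\]
Only $O(|K|^{D-1})$ of the maps fail to be injective on the span. Let $\psi$ be a character of $H^T$, and average over its extensions to $(K^\times)^T$. The sum of $\psi$ over our set is then $(m^{-|T|}+o(1))|K|^D$ if $\psi$ is trivial, and $o(|K|^D)$ otherwise.
\end{proof}

\begin{lemma}\label{cover}
Let $|T|=\ell m$. If $t$ is large and $m\mid\theta_t$, then some family of copies of $T$ covers each point of a $t$-space exactly $\ell$ times.
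\end{lemma}
\begin{proof}
The subgroup $H$ of index $m$ in $\F_{p^t}^\times$ contains $\F_p^\times$. By Lemma \ref{weil}, some copy of $T$ meets each coset of $H$ in $\ell$ points. Multiply it by representatives of $H/\F_p^\times$.
\end{proof}

The next lemma is a standard vector space partition; compare \cite{Beutelspacher}.

\begin{lemma}\label{spread}
Suppose $\tau\leq t_0$ and $\tau\mid t-t_0$. Let $\tau_1,\dots,\tau_\ell$ ($\ell\geq0$) be multiples of $\tau$ with sum at most $t-t_0$. Then a $t$-space is a disjoint union of a $t_0$-space, spaces of dimensions $\tau_1,\dots,\tau_\ell$, and $\tau$-spaces.
\end{lemma}
\begin{proof}
Write the space as $\F_{p^{t_0}}\oplus V$, with $V$ a vector space over $K=\F_{p^\tau}$. Let $\iota:K\to\F_{p^{t_0}}$ be an $\F_p$-linear injection. For one generator $y$ of each 1-dimensional $K$-subspace of $V$, and each $c\in\F_{p^{t_0}}$, take $\{(c\iota(x),xy):x\in K\}$. These subspaces partition the points outside $\F_{p^{t_0}}$. Those with $c=0$ partition $V$, and we merge some of them into independent $K$-subspaces of the required sizes.
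\end{proof}

For odd $p$, twisting cannot change the sign of a label. We gain control of signs by spreading each label over many points.

\begin{lemma}\label{thin}
There are an even power $\rho$ of $p$, a configuration $S$ with $\rho^2|C|$ points, and a finite list $\mathcal E$ of labellings $S\to\rho^{-1}U$ of type $(\alpha,\beta)$, such that:
\begin{enumerate}[(i)]
\item each point receives all labels in $\rho^{-1}U$ equally often as $\varepsilon$ runs through $\mathcal E$;
\item if $p$ is odd, then $\rho>1$ and $\prod_{x\in S}\rho\varepsilon(x)$ takes every value in $U$;
\item if $p=2$, then $\rho=1$, $S=C$, and $\mathcal E$ consists of the twists of the labelling of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p=2$, take (iii) as the definition. Let $p$ be odd and let $K=\F_{\rho^2}$ be large, with trace $\tr$ and quadratic character $\chi$. The quadratic Gauss sum of $K$ is $\delta\rho$ with $\delta=\pm1$. So for $c\neq0$,
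\[\zeta^{\tr(cz^2)}=\delta\chi(c)\rho^{-1}\sum_{y\in K}\zeta^{\tr(yz-y^2/(4c))}.\]
Let $\varepsilon$ be the labelling of $C$, and let $f:C\to K^\times$ be linear. Apply \eqref{type} to the linear function $x\mapsto\varphi(x)+\tr(f(x)z^2)$. This shows that
\[(x,y)\longmapsto \delta\chi(f(x))\rho^{-1}\varepsilon(x)\zeta^{-\tr(y^2/(4f(x)))}\]
is a labelling of type $(\alpha,\beta)$ of $S=C\times K$. By Lemma \ref{weil}, the signs $\chi(f(x))$ can be prescribed arbitrarily. Choose one $f$ for each sign pattern, and let $\mathcal E$ list all twists of the resulting labellings. This gives (i).

Since $\rho$ is odd, the products in (ii) meet both cosets of $\langle\zeta\rangle$ in $U$. Rescale one point so that the points of $S$ have nonzero sum. Twisting then multiplies the product by an arbitrary power of $\zeta$.
\end{proof}

\section{Assemblies}\label{sec:assemblies}
An \emph{atom} is a space $\Q(\zeta)^m$, with its usual Hermitian form, together with $w$ orthonormal bases. Members of the $a$th basis are \emph{$a$-vectors}. For $a\neq b$, an \emph{$ab$-edge} consists of an $a$-vector $x$ and a $b$-vector $y$ of the same atom with $\langle x,y\rangle\neq0$. Its \emph{label} is $\langle x,y\rangle$ and its \emph{weight} is $|\langle x,y\rangle|^2$. The $ab$-edges at any $a$-vector have total weight 1.

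A \emph{cell} is a set of $ab$-edges identified with $C$, carrying its given labels, or with $S$, carrying a labelling from $\mathcal E$. We call these cells \emph{thick} and \emph{thin}, respectively. Both kinds have total weight $|C|$. A \emph{hole} is a set of $ab$-edges identified in the same way with $Z$.

A \emph{layout} is a finite set of atoms with the following structure.
\begin{itemize}
\item For each $a$, the $a$-vectors are partitioned into \emph{$a$-parts}.
\item The edges are partitioned into cells and holes. All edges of one cell or hole join the same two parts.
\item Some parts, called \emph{diagonal}, are grouped into \emph{clusters}, each with one $a$-part for every $a$. The edges between two parts of a cluster form a hole, and there are no other holes.
\end{itemize}
A layout is an \emph{assembly} if, in addition,
\begin{enumerate}
\item[(A1)] any two parts are joined by at most one cell;
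\item[(A2)] each part is identified with a configuration, so that on each cell or hole the two maps sending an edge to its ends are linear.
\end{enumerate}

\begin{theorem}\label{toLSSD}
Let $t$ be admissible and $n=n(t)$. Suppose that the parts of an assembly are $t$-spaces $A_{a,i}$, $1\leq a\leq w$, $1\leq i\leq n$. Suppose that, for $a\neq b$, the edges between $A_{a,i}$ and $A_{b,j}$ form a cell when $i\neq j$ and a hole when $i=j$. Then there is an $LSSD(v,k,\lambda;w)$ with
\begin{equation}\label{params}
v=np^t,\qquad k=s(1+n\beta),\qquad \lambda=k-s^2,\qquad \mu-\nu=s=\frac{p^t}{\alpha+\beta}.
\end{equation}
\end{theorem}
\begin{proof}
Give each atom the positive definite rational form $\Tr\langle\cdot,\cdot\rangle$. Take the orthogonal sum of the atoms and of $\Q^n$, with its standard basis $e_1,\dots,e_n$. Its dimension over $\Q$ is $n+(p-1)n\theta_t=np^t$. Let $X_a$ consist of the $np^t$ vectors
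\[\xi_{a,i,\varphi}=e_i+\sum_{x\in A_{a,i}}\zeta^{\varphi(x)}x,\qquad \varphi:A_{a,i}\to\F_p\text{ linear}.\]
Vectors of $X_a$ with different $i$ are orthogonal. For equal $i$ the inner product is $1+\sum_x\Tr\zeta^{\varphi(x)-\psi(x)}$. This is a character sum over all of $\F_p^t$, so it equals $p^t$ if $\varphi=\psi$ and $0$ otherwise. The sum of $X_a$ is $p^t\sum_ie_i$.

For $a\neq b$, the inner product of $\xi_{a,i,\varphi}$ and $\xi_{b,j,\psi}$ is
\[\delta_{ij}+\sum_{(x,y)}\Tr\big(\langle x,y\rangle\zeta^{\varphi(x)-\psi(y)}\big),\]
summed over the edges between the two parts. By (A2), the exponent is linear on this cell or hole. So \eqref{type} shows that the value is $\alpha$ or $-\beta$ in either case. Now apply Lemma \ref{bases}.
\end{proof}

\subsection{Standard atoms}
Let $p$ be odd. Consider unitary matrices $W$ with exactly $\rho$ nonzero entries in each row and column, all in $\rho^{-1/2}U$. The normalized character table of $(\F_\rho,+)$ is one, of order $\rho$. The normalized Paley conference matrix is another, of order $\rho+1$. For either choice of $W$, let the $a$th basis consist of the columns of the $w$-fold product $I\otimes\dots\otimes W\otimes\dots\otimes I$, with $W$ in position $a$. This is a \emph{plain atom}. Each of its $a$-vectors lies on $\rho^2$ $ab$-edges, with labels in $\rho^{-1}U$. The two plain atoms have coprime dimensions.

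An \emph{$ab$-special atom} is obtained from the plain atom of dimension $\rho^w$ by replacing the $b$th basis with the $a$th. Its $ab$-edges form a perfect matching and are called \emph{thick}. All other edges are \emph{thin}. In both kinds of atom we allow each basis vector to be multiplied by an element of $U$.

For $p=2$, plain and special atoms are both just $\Q$, with basis vectors $\pm1$. We then count every edge as thin, and a thick cell is a particular thin cell.

\section{Constructing a cluster}\label{sec:clusters}
We first build one cluster together with the cells that touch it. These cells must be in general position.

\begin{lemma}\label{generic}
Fix $\tau_0\geq\tau_1\geq1$. If $t\equiv\tau_0\pmod{\tau_1}$ is large, a $t$-space has $w-1$ partitions, each into one $\tau_0$-space (its \emph{root}) and $\tau_1$-spaces (its \emph{leaves}), with the following properties.
\begin{enumerate}[(i)]
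\item The roots are pairwise disjoint.
\item A leaf meets each root of another partition in at most a point, and each leaf of another partition in at most a projective line. In total it has at most one \emph{contact}, meaning such a root that it meets or such a leaf that it meets in a line.
\item Given three different partitions and points $x\neq x'$ in the root of the first, the member of the second through $x$ is disjoint from the member of the third through $x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a partition from Lemma \ref{spread} and apply independent random elements of $GL_t(p)$. For subspaces $X,X'$ of bounded dimension and random $g$, the probability that $\dim(X\cap gX')\geq j$ is $O(p^{-jt})$. So (i) fails with probability $O(p^{-t})$.

Fix a leaf $X$. There are $O(p^t)$ leaves, so an intersection with $X$ that is too large has probability $O(p^{-2t})$. A contact in a given partition has probability $O(p^{-t})$, independently for different partitions. Two contacts $X',X''$ in one partition are independent subspaces. They force $\dim(X\cap(X'+X''))\geq3$ for a root and a leaf, and $\geq4$ for two leaves. This again has total probability $O(p^{-2t})$. Summing over $X$, we see that (ii) fails with probability $O(p^{-t})$.

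In (iii) there are boundedly many pairs $x,x'$. Fix the first two partitions. By the estimate for (ii), we may assume that the member through $x$ avoids $x'$. Each of its points shares a member of the third partition with $x'$ with probability $O(p^{-t})$.
\end{proof}

Suppose that a set $Y$ of atoms contains a cluster $A_1,\dots,A_w$, and that the edges with exactly one end in the cluster are partitioned into cells. Call these cells \emph{inner}. Link two $b$-vectors of $Y$ outside $A_b$ if they are ends of edges of the same inner cell. The connected components are the \emph{$b$-classes}.

\begin{lemma}\label{cluster}
For every large admissible $t$ there is such a set $Y$ of plain and special atoms, in which the $A_a$ are $t$-spaces satisfying (A2), and:
\begin{enumerate}
\item[(C1)] a class has at most one vector in each atom, and is joined to each $A_a$ by at most one cell;
\item[(C2)] for $b\neq b'$, at most one atom meets both a given $b$-class and a given $b'$-class;
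\item[(C3)] for each $b$, the set $Y$ can be identified with a configuration so that, on every inner cell ending in a $b$-class, the map sending an edge to its atom is linear.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a large period $\tau_1$. By Lemma \ref{cover}, a $\tau_1$-space has an exact $\rho^2$-fold cover by copies of $S$. These copies contain $O(p^{\tau_1})$ pairs of points, whereas the number of lines is of order $p^{2\tau_1}$. So some line meets every copy in at most one point. Applying a linear map, we may prescribe this line.

Choose a large admissible $\tau_0\equiv t\pmod{\tau_1}$ from a fixed finite range. Take $t$-spaces $A_1,\dots,A_w$, and give $A_a$ partitions $\Pi_{ab}$, $b\neq a$, as in Lemma \ref{generic}. Partition the root of $\Pi_{ab}$ into a copy $Z_{ab}$ of $Z$ and copies of $C$. Cover each leaf $\rho^2$ times by copies of $S$, prescribing its line of contact if it has one. These copies of $C$ and $S$ will be the ends in $A_a$ of the inner cells towards fiber $b$. By (i) and (ii):
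\begin{quote}
$(*)$ Each of these copies contains at most one point of $\bigcup_cZ_{ac}$. Copies in $A_a$ belonging to different fibers $b,b'$ share at most one point.
\end{quote}
The sets $Z_{ab}$ in $A_a$ are disjoint, so we may scale the points of $A_a$ to agree with all of them.

We now attach atoms. Corresponding points of $Z_{ab}$ and $Z_{ba}$ become the ends of one $ab$-edge in a new $ab$-special atom, with the label required by $Z$. For each $c\neq a,b$, these two vectors have the same $\rho^2$ neighbors among the $c$-vectors. At each of the two points, assign the $\rho^2$ edges towards fiber $c$ bijectively to the copies of $S$ for fiber $c$ through that point. By $(*)$, this prescribes at most one label on any copy of $S$. By Lemma \ref{thin}(i), we can give all copies labellings from $\mathcal E$ with the prescribed values.

Every other point $x$ of $A_a$ becomes an $a$-vector in an atom of its own. This atom is $ab$-special if $x$ lies in the root of $\Pi_{ab}$, and plain if $x$ lies in no root. Assign the edges at $x$ bijectively to the copies through $x$, fiber by fiber. Multiply their other ends by elements of $U$ to obtain the required labels. This defines $Y$, the holes and the inner cells.

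A $b$-vector outside $A_b$ lies in at most one inner cell, unless its atom comes from some $Z_{ac}$ with $a,c\neq b$. In that case it lies in no inner cell, or in one cell from $A_a$ and one from $A_c$. By $(*)$, a $b$-class is therefore a single vector, the set of ends of one cell, or the set of ends of two cells glued at one point of some $Z_{ac}$. This proves (C1).

Suppose that a $b$-class and a $b'$-class meet two common atoms. By $(*)$, these atoms do not both come from one $A_a$. So both classes are glued pairs across the same $Z_{ac}$, say at $x$ and $x'$, and their cells in $A_a$ share a point outside $Z_{ac}$. If $x=x'$ this contradicts $(*)$. If $x\neq x'$ it contradicts (iii). This proves (C2).

For (C3), take the direct sum of all members of the partitions $\Pi_{ab}$, $a\neq b$. Identify the two vectors that represent a point of $Z_{ac}$, for all $a,c\neq b$. Each member takes part in at most one identification, so the result is a configuration. Give the remaining atoms new independent vectors.
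\end{proof}

\section{Completing a cluster to an assembly}\label{sec:complete}
Fix $t$ and $Y$ as in Lemma \ref{cluster}. Let $\kappa\in\{0,1\}$ if $p$ is odd, and $\kappa\in\{0,2\}$ if $p=2$. When $\kappa=0$, neither $t$ nor $Y$ plays a role. Cells that are not inner will be called \emph{outer}.

\subsection{Matching the labels}
At first we ignore (A1) and (A2), which leaves a counting problem. As with signed designs \cite{GJ}, we solve it over $\Z$ and then add a uniform solution.

\begin{lemma}\label{labels}
For every large $m$, the union of $\kappa$ disjoint copies of $Y$ extends to a layout with no further clusters and with exactly two non-diagonal $a$-parts for each $a$, both of size $m|C|$.
\end{lemma}
\begin{proof}
If $p$ is odd, first consider the thick $ab$-edges not yet in a cell or hole. Their ends are orthogonal to the cluster, so their labels can be changed freely. The dimension of a special atom is prime to $|C|$. We can thus add $ab$-special atoms until the number of these edges is a multiple of $|C|$, and group them into thick cells. Do this for every pair $a,b$.

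Number the two non-diagonal parts of each fiber 0 and 1, and put all non-diagonal vectors obtained so far in part 0. A \emph{decorated atom} is a plain atom with a multiplier in $U$ and a part number chosen for each basis vector. We add decorated atoms, allowing negative multiplicities for now. Their dimensions have greatest common divisor 1, so we can give every non-diagonal part size $m|C|$. If $p=2$, we also arrange that the product of all $a$-vectors is 1 for each $a$.

Fix $a<b$. Let $P_{ij}\in\Z[U]$ be the sum of $[\rho\langle x,y\rangle]$ over the thin edges from $a$-part $i$ to $b$-part $j$. These are the $ab$-edges that remain to be grouped. The \emph{size} of $\sum c_u[u]$ is $\sum c_u$, and its \emph{product} is $\prod u^{c_u}$. We want each $P_{ij}$ to be an integer combination of the elements
\[\widehat\varepsilon=\sum_{x\in S}[\rho\varepsilon(x)],\qquad\varepsilon\in\mathcal E.\]

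Take an $ab$-edge $(x,y)$ of a plain atom, two decorations $d,d'$ of $x$ and two decorations $e,e'$ of $y$. Fix all other decorations. A \emph{switch} adds the atoms decorated by $(d,e)$ and $(d',e')$, and subtracts those decorated by $(d,e')$ and $(d',e)$. The contributions of all vectors, and of all edges other than $(x,y)$, cancel. Hence each pair $a,b$ can be treated separately.

Every non-diagonal part has total weight $m|C|$ towards each other fiber, and every existing cell has weight $|C|$. So the row and column sums of the sizes of the $P_{ij}$ are multiples of $|S|$. A switch can change these sizes by $\pm\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. We may therefore assume that each size is a multiple of $|S|$.

Choose integer combinations $P'_{ij}$ of the $\widehat\varepsilon$, of the same sizes as the $P_{ij}$, such that $\sum P'_{ij}$ and $\sum P_{ij}$ have equal products. This is possible when the products of the $\widehat\varepsilon$ exhaust $U$. By Lemma \ref{thin}, the only other case is that $p=2$ and all cells have the same product. In that case equality is automatic. Indeed, the product of all $ab$-labels is 1, while the number $\kappa$ of holes and the required total number $\kappa(n(t)-1)+2m$ of cells are both even.

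A switch can move $[u]-[1]$ between two entries in one row or column of $(P_{ij})$. So we can give each $P_{ij}$ the same product as $P'_{ij}$. Finally, a switch within one entry adds $\pm([uu']-[u]-[u']+[1])$. These elements generate the group of all elements of size 0 and product 1. Thus we reach $P_{ij}=P'_{ij}$.

Now consider the collection containing every decorated atom equally often. For a suitable multiplicity, all its parts have one size $m_0|C|$, and all its $P_{ij}$ are positive integer multiples of $\sum_{\varepsilon\in\mathcal E}\widehat\varepsilon$, by Lemma \ref{thin}(i). Adding this collection sufficiently often makes every multiplicity and coefficient nonnegative. The remaining edges can then be grouped into thin cells. Applying this to one $m$ in each residue class modulo $m_0$ proves the lemma.
\end{proof}

\subsection{Lifting a layout}
We obtain (A1) and (A2) from voltage covers \cite{GT}. Iterated covers are used to control intersections in a similar spirit in \cite{Otto}.

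Consider a layout whose clusters lie in disjoint copies of $Y$. Its \emph{blocks} are these copies of $Y$, the outer cells, and the non-diagonal parts. The \emph{slots} of a block are its atoms, edges or vectors, respectively. Slots of different blocks are regarded as different. Each slot $\sigma$ belongs to an atom $P_\sigma$. For $h>1$, let $G$ be the free $\Z/h\Z$-module with a basis element $e_\sigma$ for each slot.

The \emph{$h$-lift} has a copy $(P,g)$ of each atom $P$ for each $g\in G$. A block $T$ has lifts $T_g$, $g\in G$, where $T_g$ uses the copy of its slot $\sigma$ in the atom $(P_\sigma,g+e_\sigma)$. The lifts of the copies of $Y$ carry the new clusters, holes and inner cells. The lifts of outer cells are the new outer cells. To form the new non-diagonal parts above a part $A$, start with the sets $A_g$ and repeatedly merge two sets whenever both contain ends of one new cell.

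The result is a layout of the same kind. Since $G$ permutes the sets $A_g$ regularly and preserves the construction, a new part above $A$ has size $|A|$ times a divisor of $|G|$.

Two vectors $(x,g)$ and $(x',g')$ of one new non-diagonal part are connected by a path of steps inside lifted blocks. A step from slot $\sigma$ to slot $\sigma'$ adds $e_{\sigma'}-e_\sigma$ to the second coordinate. Thus $d=g'-g$ satisfies, modulo $h$,
\begin{equation}\label{flow}
\sum_{\sigma\in T}d_\sigma=0\quad\text{for each block }T,\qquad \sum_\sigma d_\sigma[P_\sigma]=[P']-[P].
\end{equation}
Here $P,P'$ are the atoms of $x,x'$, and the second equation is an equality of formal sums.

\begin{lemma}\label{onelift}
In a lift, two vectors of one non-diagonal part that lie in the same copy of $Y$ belong to the same class. Also, a part has at most one vector in each atom.
\end{lemma}
\begin{proof}
Let $(x,g)$ and $(x',g')$ belong to one non-diagonal part, and lie in one copy of $Y$ or in one atom. Then $d=g'-g$ vanishes on all slots of outer cells and parts. Project a connecting path to the original layout, and write the formal difference $[x']-[x]$ as the sum of its steps. The steps in outer cells and parts cancel modulo $h$, because $d$ vanishes on their slots. Every other step stays within a class. Hence $x$ and $x'$ are equal or in the same class. The second statement now follows from (C1); for diagonal parts it holds by construction.
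\end{proof}

\begin{lemma}\label{twolifts}
A lift of a lift satisfies (A1).
\end{lemma}
\begin{proof}
If one of the two parts is diagonal, use Lemma \ref{onelift} and (C1). Otherwise take two edges $(f,g)$ and $(f',g')$ between them. Here $f,f'$ join non-diagonal parts $A,B$ of the first lift. The element $d=g'-g$ arises both from a path above $A$ and from a path above $B$. So it is supported on slots available to both paths. These are the edges joining $A$ to $B$, and the atoms of copies of $Y$ that meet both $A$ and $B$.

By Lemma \ref{onelift} and (C2), each copy of $Y$ has at most one such atom. The first equation in \eqref{flow} then shows that $d$ vanishes there. By Lemma \ref{onelift} again, each atom contains at most one edge joining $A$ to $B$. The second equation in \eqref{flow} now gives $d=e_{f'}-e_f$, and the first shows that $f,f'$ lie in one cell $T$. Both of our edges therefore lie in $T_{g-e_f}$.
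\end{proof}

\subsection{Assemblies whose parts are spaces}
\begin{theorem}\label{gadget}
For every large period $\tau$ and every $R$, there are an integer $L\geq1$ with no prime factor at most $R$, a multiple $\tau'$ of $\tau$, and an assembly with the following properties.
\begin{enumerate}[(i)]
\item It has $\kappa L$ clusters, whose parts are $t$-spaces. No edge joins different clusters.
\item Its non-diagonal parts are $\tau'$-spaces. In each fiber they contain $2L\theta_\tau$ vectors altogether.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a positive integer \emph{rough} if it has no prime factor at most $R$. Put $Q=p^\tau$ and $N_j=(Q^j-1)/(Q-1)$. If $j$ is rough, so is $N_j$. Indeed, if a prime $\ell\leq R$ divides $Q^j-1$, then the order of $Q$ modulo $\ell$ divides both $j$ and $\ell-1$. It is therefore 1, and $N_j\equiv j\not\equiv0\pmod\ell$.

Call an integer \emph{good} if it divides $N_j$ for some rough $j$. Products of good integers are good, since $m\mid N_j$ and $m'\mid N_{j'}$ imply $mm'\mid N_{jj'm'}$.

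Apply Lemma \ref{labels} with $m|C|=\theta_\tau$, and take an $h$-lift for some good $h>1$. Choose $Q_1=Q^j$, with $j$ rough, so large that the atoms $P$ of this lift can be given elements $\gamma_P\in\F_{Q_1}^\times$ in distinct cosets of $\F_p^\times$. Let $K$ be an extension of $\F_{Q_1}$ of large prime degree. Then $K^\times=\F_{Q_1}^\times\times H$, and $|H|$ is good. Take a second lift with $h=|H|$. It satisfies (A1) by Lemma \ref{twolifts}.

To establish (A2), fix a fiber $b$. Regard the slots of each block of the first lift as a configuration. For a cell use its given configuration, for a copy of $Y$ use (C3), and for a part use independent vectors. Let $\mathcal H$ be the set of families $\eta=(\eta_\sigma)$ in $H$ for which $\sigma\mapsto\gamma_{P_\sigma}\eta_\sigma$ is linear on every block. Define
\[\Phi(P,g)=\Big(\gamma_P\prod_\sigma\eta_\sigma^{g_\sigma}\Big)_{\eta\in\mathcal H}\in K^{\mathcal H}.\]
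On a lifted block, each coordinate of $\Phi$ is a constant multiple of $\gamma_{P_\sigma}\eta_\sigma$, so $\Phi$ is linear there.

The index of $H$ is the fixed number $Q_1-1$. Lemma \ref{weil}, applied to each block, shows that $\mathcal H$ is nonempty and that $\prod\eta_\sigma^{d_\sigma}$ is nonconstant on $\mathcal H$ whenever $d\neq0$. Since $H\cap\F_p^\times=1$, the vectors $\Phi(P,g)$ with the same $P$ are pairwise non-proportional over $\F_p$. For different $P$ this follows from the choice of the $\gamma_P$. By Lemma \ref{onelift}, the vectors of a non-diagonal $b$-part lie in distinct atoms. So $\Phi$ makes that part a configuration satisfying (A2).

We now have an assembly in which each non-diagonal part $A$ has size $\theta_\tau$ times a good integer. Choose a large rough $j$ such that every $|A|$ divides $\theta_{j\tau}=\theta_\tau N_j$, and put $\tau'=j\tau$. By Lemma \ref{cover}, a $\tau'$-space is a disjoint union of $M_A=\theta_{\tau'}/|A|$ copies of $A$. Each $M_A$ is rough.

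Take copies of the whole assembly indexed by the grid $\prod_A\{1,\dots,M_A\}$. Along each grid line in direction $A$, merge the copies of $A$ into one $\tau'$-space. This preserves (A2). It preserves (A1) because lines in different directions share at most one grid point, and a diagonal part belongs to only one grid point. The two lifts and the grid have multiplied the number of clusters and the number of vectors by a rough integer $L$.
\end{proof}

\section{The existence theorem}\label{sec:main}
We need the following special case of \cite[Theorem 7.8]{Keevash}; see also \cite[Theorem 3.2]{Keevash2}. The typicality condition there holds because only boundedly many edges between classes are missing at each vertex.

\begin{theorem}[Keevash]\label{keevash}
Fix $\Delta$ and a $w$-partite graph $F$ with $N$ vertices in each class, in which each vertex has $r\geq1$ neighbors in each other class. Let $\Gamma$ be a $w$-partite graph with $n$ vertices in each class, where $n$ is large. Suppose that each vertex of $\Gamma$ has the same number of neighbors in each other class, and that this number is a multiple of $r$ and at least $n-\Delta$. If the common number of edges between two classes is a multiple of $rN$, then the edges of $\Gamma$ can be partitioned into copies of $F$ that respect the classes.
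\end{theorem}

\begin{theorem}\label{main}
Let $(C,Z)$ be a covering pair and let $w\geq3$. For every sufficiently large admissible $t$ there is an $LSSD(v,k,\lambda;w)$ with the parameters \eqref{params}.
\end{theorem}
\begin{proof}
Theorem \ref{gadget} with $\kappa=0$ gives an assembly $\mathcal F$ with $N$ parts in each fiber, all of them $\tau$-spaces for some large period $\tau$. Its parts and cells form a graph $F$ as in Theorem \ref{keevash}, with $r=\theta_\tau/|C|$. A second application, with this $\tau$ and $R=N$, gives an assembly $\mathcal F'$ with $2L_0\theta_\tau$ vectors in each fiber, where $\gcd(L_0,N)=1$.

It suffices to treat one admissible residue class of $t$ modulo $2\tau$. Fix a large $t_0\geq\tau$ in this class. Put $\kappa=1$ for odd $p$ and $\kappa=2$ for $p=2$. Apply Theorem \ref{gadget} twice more, with diagonal dimension $t_0$ and a period divisible by $\tau$. We obtain assemblies with $\kappa L_1$ and $\kappa L_2$ clusters, where $\gcd(L_1,L_2)=1$. All these assemblies stay fixed as $t$ grows.

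Let $n=n(t)$. If $p=2$, then $\alpha$ and $\beta$ are odd, so $n$ is even. Hence for large $t$ some disjoint union $\mathcal D$ of copies of the last two assemblies has exactly $n$ clusters. Write the number of vectors in one fiber of $\mathcal D$ as $n\theta_t-M\theta_\tau$. The number $\theta_t-\theta_{t_0}=p^{t_0}\theta_{t-t_0}$ is divisible by $2\theta_\tau$, and so is the number of non-diagonal vectors. Thus $M$ is an even integer. Adding a copy of $\mathcal F'$ to $\mathcal D$ lowers $M$ by $2L_0$. After fewer than $N$ such additions we have $N\mid M$.

Let $\Gamma_0$ be the graph on the \emph{positions} $(a,i)$, $1\leq a\leq w$, $1\leq i\leq n$, in which $(a,i)\sim(b,j)$ when $a\neq b$ and $i\neq j$. Place the $i$th cluster at the positions $(a,i)$. We place the remaining $a$-parts at positions $(a,i)$ one by one, so that different cells give different edges of $\Gamma_0$. There are $O(n)$ parts. So we can impose a constant limit on the number of parts at a position, such that fewer than $n/2$ positions of any fiber ever become full. When placing a part, avoid
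\begin{itemize}
\item the full positions;
\item all indices $i$ already used by its own constituent assembly;
\item the positions already joined by a cell to the position of one of its neighbors.
\end{itemize}
The last two rules exclude only boundedly many positions, so the placement succeeds.

Let $\Gamma$ consist of the unused edges of $\Gamma_0$. Suppose that the parts at a position contain $u$ vectors. Counting weight, they meet $(u-|Z|)/|C|$ cells towards each other fiber. The position therefore has $(\theta_t-u)/|C|$ neighbors in $\Gamma$ in each other fiber. This number is $n-O(1)$, and it is a multiple of $r$ because $u\equiv\theta_{t_0}\equiv\theta_t\pmod{\theta_\tau}$. There are $rM$ edges between any two fibers. By Theorem \ref{keevash}, $\Gamma$ decomposes into copies of $F$. Place a new copy of $\mathcal F$ on each of them.

Every edge of $\Gamma_0$ now carries exactly one cell, and every position holds $\theta_t$ vectors. These form one $t_0$-space, boundedly many spaces of bounded dimensions divisible by $\tau$, and $\tau$-spaces. By Lemma \ref{spread}, they can be merged into a single $t$-space, which preserves (A2). Theorem \ref{toLSSD} finishes the proof.
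\end{proof}

By \eqref{params}, we have $v-2k=s(n(\alpha-\beta)-2)$. For large $t$ the system is therefore pessimistic if $\alpha>\beta$, and optimistic otherwise. Also $v/s^2$ tends to $(\alpha+\beta)^2/(\alpha\beta)$, so for large $t$ the parameters are not Menon unless $\alpha=\beta$.

\section{Examples}\label{sec:examples}
We give a covering pair for each of the four families, numbered as in \cite{Kodalen}. In each case $\lambda=k-s^2$.

\subsection*{Family 7 (Wallis; McFarland)}
\[v=q^{m+1}(q^m+\dots+q+2),\qquad k=q^m(q^m+\dots+q+1),\qquad s=q^m.\]
Here $q=p^e$ is any prime power. Let $C$ be an $e$-space with all labels $-1$, and let $Z$ be empty. The types are $(1,q-1)$ and $(0,q)$. The admissible $t$ are the multiples of $e$, and spreads show that $(C,Z)$ is a covering pair. For $t=e(m+1)$, the parameters \eqref{params} are complementary to those displayed.

\subsection*{Family 9 (Spence)}
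\[v=3^m(3^m-1)/2,\qquad k=3^{m-1}(3^m+1)/2,\qquad s=3^{m-1}.\]
Take $p=3$, and let $C$ and $Z$ be single points with labels $1$ and $-1$. The types are $(2,1)$ and $(1,2)$, and the covering condition is trivial. Take $t=m$.

\subsection*{Families 13 and 14 (Davis and Jedwab; Chen)}
\[v=4q^{2d}\,\frac{q^{2d}-1}{q^2-1},\qquad k=q^{2d-1}\Big(1+2\,\frac{q^{2d}-1}{q+1}\Big),\qquad s=q^{2d-1}.\]
Here $q$ is a power of 2, a power of 3, or the square of an odd prime power. The Davis--Jedwab family is the case $q=2$, with $d$ shifted by one.

Let $q=2^e$, and let $f$ be a nondegenerate quadratic form on $\F_2^{2e}$. Then $\sum_x(-1)^{f(x)+\varphi(x)}=\pm q$ for every linear $\varphi$. Let $C$ consist of the nonzero vectors $x$, with labels $-(-1)^{f(x)}$. Let $Z$ consist of all vectors $(1,x)$, with labels $(-1)^{f(x)}$. The types are $(q+1,q-1)$ and $(q,q)$. The admissible $t$ are the numbers $2ed+1$. A $(2e+1)$-space is the disjoint union of $Z$ and a copy of $C$, so Lemma \ref{spread} gives the covering condition.

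For the odd values of $q$, the elementary abelian group of order $q^2$ has a subset $D$ of size $q(q-1)/2$ whose nonprincipal character sums all have absolute value $0$ or $q$. See \cite{Turyn,DJ} for powers of 3, and \cite{Chen} for squares. The nonzero sums lie in $qU$, by total ramification of $p$ in $\Q(\zeta)$ and Kronecker's theorem. The function $q\mathbf 1_D-(q-1)/2$ has mean zero. Its Fourier expansion thus gives a configuration $C$ with a $U$-valued labelling of type $(\frac{q+1}2,\frac{q-1}2)$. Let $Z$ be $C$ with all labels negated. Then $t$ is admissible exactly when $|C|$ divides $\theta_t$, and Lemma \ref{cover} gives the covering condition. Take $p^t=q^{2d}$.

\subsection*{Summary}
Theorem \ref{main} now gives the following.

\begin{theorem}\label{families}
Fix $w\geq3$ and one of the McFarland, Spence, Davis--Jedwab and Chen families above, with $q$ fixed. For all but finitely many $(v,k,\lambda)$ in the family there is an $LSSD(v,k,\lambda;w)$. These systems are optimistic in the McFarland family and pessimistic in the other three.\qed
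\end{theorem}

The surviving cases $m=1$ of Families 12 and 15--19 in \cite{Kodalen} have McFarland, Spence or Davis--Jedwab parameters, or their complements. They are therefore included.

\begin{corollary}\label{evenpart}
For all $a\geq0$ and $w\geq3$, there are infinitely many odd $u$ for which a non-degenerate $LSSD(2^au,k,\lambda;w)$ exists.
\end{corollary}
\begin{proof}
In the McFarland family with $q=5$ we have $v=5^{m+1}(5^{m+1}+3)/4$. Modulo $2^{a+3}$, the powers of 5 run through all residues congruent to 1 modulo 4. Hence $5^{m+1}\equiv2^{a+2}-3\pmod{2^{a+3}}$ for infinitely many $m$. For these $m$ the even part of $v$ is $2^a$.
\end{proof}

We have not made the thresholds in Theorem \ref{families} explicit. The proof does not decide small cases such as $LSSD(45,12,3;3)$, nor does it settle Menon parameters with $v/4$ odd. In one family, however, three fibers can be written down directly.

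\subsection*{An explicit family on three fibers}
\begin{theorem}
For every odd $t\geq5$ there is a pessimistic LSSD on three fibers with the Davis--Jedwab parameters $v=2^t(2^t-2)/3$, $k=2^{t-2}(2^t+1)/3$ and $s=2^{t-2}$.
\end{theorem}
\begin{proof}
Let $n=(2^t-2)/3$. By Lemma \ref{spread}, the nonzero vectors of $\F_2^t$ split into an affine plane $Z$ and $n-1$ projective lines. View an idempotent Latin square of order $n$ as a set of triples. Take the orthogonal sum of $\R^n$, one copy of $\R^3$ for each nonconstant triple, and one copy of $\R^4$ for each $i\in\{1,\dots,n\}$. Its dimension is $n(3n+2)=v$.

As $\varphi$ runs through the linear functions on $\F_2^t$, the vector $((-1)^{\varphi(x)})_{x\in Z}$ runs through the sign vectors with an even number of minus signs. These eight vectors form an orthogonal basis of $\R^4$ together with its negative. So do the eight other sign vectors, and so do the eight permutations of $(\pm2,0,0,0)$. Inner products between different sets are $\pm2$. Let $O_1,O_2,O_3$ be orthogonal maps taking the first set to these three sets.

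For each $a\in\{1,2,3\}$ and each $i$, match the $n-1$ lines with the nonconstant triples whose $a$th entry is $i$. Define $\xi_{a,i,\varphi}$ to have the following components, and no others:
\begin{itemize}
\item $e_i$ in $\R^n$;
\item $((-1)^{\varphi(x)})_{x\in\ell}$ in the copy of $\R^3$ matched with each line $\ell$;
\item $O_a((-1)^{\varphi(x)})_{x\in Z}$ in the $i$th copy of $\R^4$.
\end{itemize}
For fixed $a$, orthogonality of characters shows that these vectors form an orthogonal basis, with squared length $2^t$ and sum $2^t\sum e_i$.

Let $a\neq b$. If $i\neq j$, then $\xi_{a,i,\varphi}$ and $\xi_{b,j,\psi}$ overlap in just one copy of $\R^3$. There both are sign vectors with product 1, so their inner product is $3$ or $-1$. If $i=j$, their inner product is $1\pm2$. Lemma \ref{bases} applies with $(\alpha,\beta)=(3,1)$.
\end{proof}

For $t=5$ this is an $LSSD(320,88,24;3)$ with $\mu=30$ and $\nu=22$.

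\begin{thebibliography}{99}
\bibitem{Beutelspacher} A. Beutelspacher, Partial spreads in finite projective spaces and partial designs, \emph{Math. Z.} 145 (1975).
\bibitem{Cameron} P. J. Cameron, On groups with several doubly-transitive permutation representations, \emph{Math. Z.} 128 (1972).
\bibitem{CS} P. J. Cameron and J. J. Seidel, Quadratic forms over $GF(2)$, \emph{Indag. Math.} 35 (1973).
\bibitem{Chen} Y. Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, \emph{Finite Fields Appl.} 3 (1997).
\bibitem{VanDam} E. R. van Dam, Three-class association schemes, \emph{J. Algebraic Combin.} 10 (1999).
\bibitem{DJ} J. A. Davis and J. Jedwab, A unifying construction for difference sets, \emph{J. Combin. Theory Ser. A} 80 (1997).
\bibitem{DMP} J. A. Davis, W. J. Martin and J. B. Polhill, Linking systems in nonelementary abelian groups, \emph{J. Combin. Theory Ser. A} 123 (2014).
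\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973).
\bibitem{GT} J. L. Gross and T. W. Tucker, \emph{Topological Graph Theory}, Wiley, 1987.
\bibitem{JLS} J. Jedwab, S. Li and S. Simon, Linking systems of difference sets, arXiv:1708.04405.
\bibitem{Keevash} P. Keevash, The existence of designs II, arXiv:1802.05900.
\bibitem{Keevash2} P. Keevash, Coloured and directed designs, in \emph{Building Bridges II}, Springer, 2019; arXiv:1807.05770.
\bibitem{KSS} H. Kharaghani, S. Sasani and S. Suda, Mutually unbiased Bush-type Hadamard matrices and association schemes, arXiv:1412.5297.
\bibitem{KS} H. Kharaghani and S. Suda, Linked systems of symmetric group divisible designs, arXiv:1609.05255.
\bibitem{Kodalen} B. G. Kodalen, Linked systems of symmetric designs, \emph{Algebraic Combinatorics} 2 (2019), 119--147; arXiv:1712.02911.
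\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.
\bibitem{McFarland} R. L. McFarland, A family of difference sets in non-cyclic groups, \emph{J. Combin. Theory Ser. A} 15 (1973).
\bibitem{Noda} R. Noda, On homogeneous systems of linked symmetric designs, \emph{Math. Z.} 138 (1974).
\bibitem{Otto} M. Otto, Highly acyclic groups, hypergraph covers, and the guarded fragment, \emph{J. ACM} 59 (2012).
\bibitem{Turyn} R. J. Turyn, A special class of Williamson matrices and difference sets, \emph{J. Combin. Theory Ser. A} 36 (1984).
\bibitem{Wallis} W. D. Wallis, Construction of strongly regular graphs using affine designs, \emph{Bull. Austral. Math. Soc.} 4 (1971).
\bibitem{Wilson} R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, \emph{J. Number Theory} 4 (1972).
\end{thebibliography}
\end{document}
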